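\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\Sp}{S_{\mathrm{prim}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Average root numbers by a first moment]
{Average root numbers in two isotrivial families by a first moment argument}
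\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao determined the average root number of $y^2=x^3+g(n)$ and of $y^2=x^3+g(n)x$ for almost all integer polynomials $g$ of a given degree, using a transference principle.
We give a short elementary proof, which yields the same constants, a smaller error term and a smaller exceptional set.
It compares the root number with one periodic function and bounds the difference by varying the constant coefficient of $g$.
We also give a brief proof of Diao's companion theorem on fixed binary forms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elliptic surface over $\QQ$ has a Zariski dense set of rational points as soon as infinitely many of its rational fibres have positive rank.
Under the parity conjecture, it is enough to find infinitely many fibres with root number $-1$.
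This is one reason to ask how root numbers are distributed in families.

Rohrlich \cite{Roh} computed the local root numbers at the primes $p\ge5$.
For families with no place of multiplicative reduction, Helfgott \cite{Hel} expressed the average root number as a product of local integrals, under a hypothesis on large square factors of polynomial values.
For binary forms whose irreducible factors have degree at most $6$, that hypothesis is a theorem of Greaves \cite{Gre}.
V\'arilly-Alvarado \cite{VA} applied root numbers of curves with $j$-invariant $0$ and $1728$ to del Pezzo surfaces of degree $1$.

Large square factors become easier to control when the polynomial is allowed to vary.
Squarefree values were studied in this way by Filaseta \cite{Fil}, Shparlinski \cite{Shp} and Browning--Shparlinski \cite{BrSh}, and more recently by Sofos \cite{Sof} and Simhi \cite{Sim}.
Diao \cite{Diao} obtained a result of this kind for the root numbers $W(a)$ and $W^\star(a)$ of the curves
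\begin{equation}\label{eq:families}
y^2=x^3+a
\quad\text{and}\quad
y^2=x^3+ax,
\qquad a\in\ZZ\setminus\{0\}.
\end{equation}
Our purpose is to give a simpler proof of that result.

Throughout, $w$ stands for either $W$ or $W^\star$, with $w(0)=0$.
Fix $d\ge2$.
For $\cc=(c_0,\ldots,c_d)\in\ZZ^{d+1}$, let $g_\cc(t)=c_dt^d+\cdots+c_0$, and let
\[
S(H)=\{\cc\in\ZZ^{d+1}:\max_i|c_i|\le H,\ c_0\ne0\}.
\]
In \eqref{eq:def-wp} we define a sign $w_p(a)$ for each prime $p$ and each $a\in\QQ_p^\times$; it is the local root number times a Hilbert symbol.
Put
\begin{equation}\label{eq:def-kappa}
I_p(\cc)=\int_{\ZZ_p}w_p(g_\cc(t))\,dt,
\qquad
\kappa_w(\cc)=-\sign(c_d)\prod_pI_p(\cc).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $2\le x\le H^{1/d}$.
There is a set $\mathcal E\subset S(H)$, which includes all vectors with $c_d=0$ and has size
\[
\#\mathcal E\ll_d\frac{H^{d+1}}{\sqrt{\log x}},
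\]
with the following property.
For $\cc\in S(H)\setminus\mathcal E$ and $w\in\{W,W^\star\}$, the product in \eqref{eq:def-kappa} converges absolutely, $|\kappa_w(\cc)|<1$, and
\[
\sum_{1\le n\le x}w(g_\cc(n))=\kappa_w(\cc)\,x+O_d\Bigl(\frac{x}{\sqrt{\log x}}\Bigr).
\]
\end{theorem}

Diao's theorem \cite[Theorem~1.4]{Diao} is this statement for $x=H^{1/(4d)}$, with $(\log x)^{-1/2}$ replaced in both places by the larger quantity $\theta^{-1/3}$, where $\theta=\log\log x/\log\log\log x$.
The constants $\kappa_w(\cc)$ are the explicit ones found there; see Remark~\ref{rem:constants}.

The proof in \cite{Diao} estimates root numbers in arithmetic progressions and passes to polynomial values by a second moment transference principle, adapted from Browning--Sofos--Ter\"av\"ainen \cite{BST}.
It also uses bounds for polynomial congruences to prime power moduli, quantitative Hilbert irreducibility, a point count on a weighted hypersurface, Chebotarev's theorem, and the tables of local root numbers at $2$ and $3$.
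None of these is needed for Theorem~\ref{thm:main}.

There are two reasons.
First, the difference between the root number and its truncation is usually zero, so there is no need to exhibit cancellation in it.
A nonzero difference forces a large prime power to divide $g_\cc(n)$, and this is rare because $g_\cc(n)$ runs through consecutive integers as $c_0$ varies.
The same count controls the truncation of the Euler product.
Second, as in \cite{Diao}, the inequality $|\kappa_w(\cc)|<1$ follows if $g_\cc$ has a simple root modulo one suitable prime.
For almost all $\cc$, the Chinese remainder theorem provides such a prime, whatever the Galois group of $g_\cc$ may be.

The tools come from the squarefree sieve.
The count over $c_0$ is the trivial bound used by Shparlinski \cite{Shp}; see also \cite[Section~3.1]{BrSh}.
Truncation followed by periodicity appears in Hooley \cite[Chapter~4]{Hoo} and, for general products of local functions, in Helfgott \cite[Section~3]{HelSq}.
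That local constancy can replace the tables at $2$ and $3$ was observed in \cite{Hel}.

The same local signs give a brief proof of the other theorem in the introduction of \cite{Diao}, which concerns a fixed binary form.
Let $\Sp(N)$ be the set of coprime pairs of integers $(m,n)$ with $1\le m,n\le N$.
For an irreducible binary form $f$ over $\QQ$, let $K_f$ be the field of definition of one of its zeros in $\PP^1(\overline\QQ)$.

\begin{theorem}[{\cite[Theorem~1.1]{Diao}}]\label{thm:forms}
Let $(w,k,D)$ be $(W,6,-3)$ or $(W^\star,4,-1)$.
Let $F=c\prod_{i=1}^rf_i^{e_i}$, where $c$ is a nonzero integer, $e_i\ge1$, and the $f_i$ are pairwise nonassociate primitive irreducible binary forms over $\ZZ$.
Assume that $\deg f_i\le6$ for each $i$ with $k\nmid2e_i$.
Then there is $C_F\in[-1,1]$ such that the proportion of $(m,n)\in\Sp(N)$ with $w(F(m,n))=\pm1$ tends to $(1\pm C_F)/2$ as $N\to\infty$.
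If $k\nmid2e_i$ and $\sqrt D\notin K_{f_i}$ for some $i$, then $|C_F|<1$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:local}--\ref{sec:poly}.
Theorem~\ref{thm:forms} is proved in Section~\ref{sec:forms}, on which the earlier sections do not depend.
The argument there is Helfgott's method \cite{Hel,HelSq} in a special case, and like Diao's it relies on Greaves's estimate.

\subsection*{Notation}

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and Haar measure on $\ZZ_p$ has total mass $1$.
Implied constants may depend on $d$, and in Section~\ref{sec:forms} on $F$.

\section{Root number formulas}\label{sec:local}

The root number of an elliptic curve $E/\QQ$ equals $-\prod_pW_p(E)$, where the local root number $W_p(E)\in\{\pm1\}$ depends only on the isomorphism class of $E$ over $\QQ_p$.
Suppose that $p\ge5$ and that $E/\QQ_p$ has potentially good reduction and discriminant $\Delta$.
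With $e=12/\gcd(v_p(\Delta),12)$, Rohrlich's formula \cite[Proposition~2]{Roh} states that
\begin{equation}\label{eq:rohrlich}
W_p(E)=
\begin{cases}
1&\text{if }e=1,\\
\leg{-1}{p}&\text{if }e=2\text{ or }6,\\
\leg{-3}{p}&\text{if }e=3,\\
\leg{-2}{p}&\text{if }e=4.
\end{cases}
\end{equation}
We also use the Hilbert symbol $(b,a)_p$, for a negative integer $b$ and $a\in\QQ_p^\times$.
It depends on $a$ only modulo squares, and by \cite[Chapter~III, Theorems~1 and~3]{Ser},
\begin{equation}\label{eq:hilbert}
(b,a)_p=\leg bp^{v_p(a)}\quad\text{if }p\nmid2b,
\qquad
\prod_p(b,a)_p=\sign(a)\quad\text{if }a\in\QQ^\times.
\end{equation}

Let $E_a$ be the curve in \eqref{eq:families} that corresponds to $w$, and set
\[
(k,A,D)=
\begin{cases}
(6,-1,-3)&\text{if }w=W,\\
(4,-2,-1)&\text{if }w=W^\star.
\end{cases}
\]
Let $\epsilon(v)=1$ if $v$ is even and $k\nmid v$, and let $\epsilon(v)=0$ otherwise.
Define
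\begin{equation}\label{eq:def-wp}
w_p(a)=W_p(E_a)\,(A,a)_p\quad\text{for }a\in\QQ_p^\times,
\qquad w_p(0)=0.
\end{equation}
The next lemma is a uniform version of the factorisations in \cite[Proposition~4.4]{VA} and \cite[Section~2]{Diao}.

\begin{lemma}\label{lem:local}
The signs $w_p$ have the following properties.
\begin{enumerate}
\item For every nonzero integer $a$, we have $w(a)=-\sign(a)\prod_pw_p(a)$.
\item If $p\ge5$ and $a\in\QQ_p^\times$, then $w_p(a)=\leg Dp^{\epsilon(v_p(a))}$.
In particular, $w_p(a)=1$ if $v_p(a)\in\{0,1\}$, and $w_p(a)=\leg Dp$ if $v_p(a)=2$.
\item For every $p$, we have $w_p(a')=w_p(a)$ whenever $a'/a\in1+144p\ZZ_p$.
In particular, $w_p$ is locally constant on $\QQ_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the product formula in \eqref{eq:hilbert}.

For (2), put $v=v_p(a)$.
The curve $E_a$ has integral $j$-invariant, and its discriminant is $-432a^2$ or $-64a^3$.
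Thus \eqref{eq:rohrlich} applies with $e=k/\gcd(v,k)$.
It gives $W_p(E_a)=\leg Ap$ for odd $v$ and $W_p(E_a)=\leg Dp^{\epsilon(v)}$ for even $v$.
Now multiply by $(A,a)_p=\leg Ap^v$.

For (3), Hensel's lemma, applied to $T^{12}-a'/a$ at $T=1$, shows that $a'/a$ is a twelfth power in $\QQ_p$.
Hence $E_{a'}\cong E_a$ over $\QQ_p$, and $(A,a')_p=(A,a)_p$.
\end{proof}

\section{A periodic approximation}\label{sec:periodic}

Let $z\ge3$.
For $p\le z$, let $q_p$ be the least power of $p$ exceeding $z^2$, so that $z^2<q_p\le z^3$.
For $p>z$, let $q_p=p^2$.
Then $p^2\mid q_p$ for every $p$, and
\begin{equation}\label{eq:sum-qp}
\sum_p\frac1{q_p}\le\frac z{z^2}+\sum_{p>z}\frac1{p^2}\ll\frac1z.
\end{equation}
For $a\in\ZZ_p$, define
\[
\tw_p(a)=
\begin{cases}
w_p(a)&\text{if }q_p\nmid a,\\
1&\text{if }q_p\mid a.
\end{cases}
\]
By Lemma~\ref{lem:local}(2), the function $\tw_p$ is identically $1$ for $p>z$.
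For $a\in\ZZ$, put $\tw(a)=\prod_p\tw_p(a)$.
Lemma~\ref{lem:local}(1) gives
\begin{equation}\label{eq:agree}
w(a)=-\sign(a)\,\tw(a)\quad\text{if no $q_p$ divides $a$}.
\end{equation}

\begin{lemma}\label{lem:periodic}
There is an absolute constant $C\ge1$ such that, uniformly for $g\in\ZZ[t]$, $x\ge1$ and $z\ge3$,
\[
\sum_{1\le n\le x}\tw(g(n))=x\prod_p\int_{\ZZ_p}\tw_p(g(t))\,dt+O(e^{Cz}).
\]
\end{lemma}

\begin{proof}
Put $Q=144\prod_{p\le z}q_p$.
Chebyshev's bound $\pi(z)\ll z/\log z$ gives $Q\le144z^{3\pi(z)}\le e^{Cz}$ for a suitable $C$.

Let $p\le z$, and let $a,a'\in\ZZ_p$ be congruent modulo $Q\ZZ_p$.
If $q_p\mid a$, then $q_p\mid a'$.
If $q_p\nmid a$, then $q_p\nmid a'$ and $q_p/a\in p\ZZ_p$, so that $a'/a\in1+144p\ZZ_p$.
In both cases $\tw_p(a')=\tw_p(a)$, by Lemma~\ref{lem:local}(3).
Hence $n\mapsto\tw(g(n))$ has period $Q$.
By the Chinese remainder theorem, its mean over a period is the stated product.
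The incomplete period contributes $O(Q)$.
\end{proof}

\section{Root numbers at polynomial values}\label{sec:poly}

Let $\Delta(\cc)$ be the discriminant of $g_\cc$, a nonzero form of degree $2d-2$ in $\cc$, and put
\[
\mathcal G(H)=\{\cc\in S(H):c_d\Delta(\cc)\ne0\}.
\]
Since the omitted vectors lie on a fixed hypersurface,
\begin{equation}\label{eq:generic}
\#\bigl(S(H)\setminus\mathcal G(H)\bigr)\ll H^d.
\end{equation}
For a function $X$ on $\mathcal G(H)$, write $\EE X=H^{-d-1}\sum_{\cc\in\mathcal G(H)}X(\cc)$.

\subsection{The first moment}

Let $3\le z\le H$, and let $q_p$ be as in Section~\ref{sec:periodic}.
Once $n$ and $c_1,\ldots,c_d$ are fixed, the condition $q_p\mid g_\cc(n)$ places $c_0$ in one residue class modulo $q_p$.
Therefore
\begin{equation}\label{eq:count}
\EE\,\one_{q_p\mid g_\cc(n)}\ll\frac1{q_p}+\frac1H,
\quad\text{uniformly in $p$ and $n\in\ZZ$}.
\end{equation}
By \eqref{eq:sum-qp} and Chebyshev's bound,
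\begin{equation}\label{eq:count-sum}
\sum_{p\le dH}\Bigl(\frac1{q_p}+\frac1H\Bigr)\ll\frac1z+\frac1{\log H}.
\end{equation}
We use these estimates twice, first for the Euler product and then for the sum over $n$.
Write $\widetilde I_p(\cc)=\int_{\ZZ_p}\tw_p(g_\cc(t))\,dt$.

\begin{lemma}\label{lem:product}
For every $\cc\in\mathcal G(H)$, the product $\prod_pI_p(\cc)$ converges absolutely.
Moreover,
\[
\EE\,\Bigl|\prod_pI_p(\cc)-\prod_p\widetilde I_p(\cc)\Bigr|\ll\frac1z+\frac1{\log H}.
\]
\end{lemma}

\begin{proof}
The set of $t\in\ZZ_p$ with $q_p\mid g_\cc(t)$ has measure
\[
\delta_p(\cc)=\frac1{q_p}\sum_{n=1}^{q_p}\one_{q_p\mid g_\cc(n)},
\]
and $|I_p-\widetilde I_p|\le2\delta_p$.
By \eqref{eq:count} and \eqref{eq:count-sum}, we have $\EE\sum_{p\le dH}\delta_p\ll1/z+1/\log H$.

Now let $p>dH$, so that $q_p=p^2$ and $p\nmid c_d$.
Then $g_\cc$ has at most $d$ roots modulo $p$, whence $\delta_p\le d/p$.
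If $p\nmid\Delta(\cc)$, each root has a unique lift to a root modulo $p^2$, whence $\delta_p\le d/p^2$.
Since $0<|\Delta(\cc)|\ll H^{2d-2}$, only $O(1)$ primes $p>dH$ divide $\Delta(\cc)$.
Thus $\sum_{p>dH}\delta_p\ll1/H$ for every $\cc\in\mathcal G(H)$.

As $\widetilde I_p=1$ for $p>z$, it follows that $\sum_p|I_p-1|$ converges.
Finally, all the factors lie in $[-1,1]$, so the two products differ by at most $\sum_p|I_p-\widetilde I_p|\le2\sum_p\delta_p$.
\end{proof}

\begin{proposition}\label{prop:moment}
For $2\le x\le H^{1/d}$, we have
\[
\EE\,\Bigl|\sum_{1\le n\le x}w(g_\cc(n))-\kappa_w(\cc)\,x\Bigr|\ll\frac x{\log x}.
\]
\end{proposition}

\begin{proof}
Take $z=(\log x)/(2C)$, with $C$ as in Lemma~\ref{lem:periodic}.
The assertion is trivial for bounded $x$, so we may assume that $z\ge3$.
Note that $1/z+1/\log H\ll1/\log x$.

Let $1\le n\le x$.
The lower terms of $g_\cc(n)$ have total size at most $dHn^{d-1}$.
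Hence, if $|c_d|>dH/n$, then $g_\cc(n)$ is nonzero and has the sign of $c_d$.
In that case $q_p\mid g_\cc(n)$ forces $p\le dH$, because
\[
|g_\cc(n)|\le(d+1)Hx^d\le(dH)^2.
\]
By \eqref{eq:agree}, we conclude that
\[
\bigl|w(g_\cc(n))+\sign(c_d)\,\tw(g_\cc(n))\bigr|
\le2\cdot\one_{|c_d|\le dH/n}+2\sum_{p\le dH}\one_{q_p\mid g_\cc(n)}.
\]
At most $2dH/n$ nonzero integers $c_d$ satisfy $|c_d|\le dH/n$.
Together with \eqref{eq:count} and \eqref{eq:count-sum}, this gives
\[
\EE\sum_{1\le n\le x}\bigl|w(g_\cc(n))+\sign(c_d)\,\tw(g_\cc(n))\bigr|
\ll\sum_{1\le n\le x}\Bigl(\frac1n+\frac1{\log x}\Bigr)
\ll\frac x{\log x}.
\]
On the other hand, $e^{Cz}=\sqrt x$, so Lemmas~\ref{lem:periodic} and~\ref{lem:product} give
\[
\EE\,\Bigl|\sum_{1\le n\le x}\tw(g_\cc(n))-x\prod_pI_p(\cc)\Bigr|
\ll\sqrt x+\frac x{\log x}.
\]
The proposition follows from the last two displays and \eqref{eq:def-kappa}.
\end{proof}

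\subsection{The strict inequality}

\begin{lemma}\label{lem:strict}
We have $|\kappa_w(\cc)|<1$ for all but $O(H^{d+1}/\log H)$ vectors $\cc\in\mathcal G(H)$.
\end{lemma}

\begin{proof}
Let $p\equiv11\pmod{12}$, so that $\leg Dp=-1$ for both families.
Suppose that $g_\cc$ has a simple root modulo $p$.
By Hensel's lemma, $g_\cc$ takes the values $p$ and $p^2$ on $\ZZ_p$.
By Lemma~\ref{lem:local}(2), the function $w_p(g_\cc(t))$ then takes each of the values $1$ and $-1$ on a nonempty open set.
Hence $|\kappa_w(\cc)|\le|I_p(\cc)|<1$.

It remains to count the vectors for which there is no such prime.
There are $p^d(p-1)$ pairs $(\cc,t)\in\FF_p^{d+1}\times\FF_p$ with $g_\cc(t)=0$ and $g_\cc'(t)\ne0$: after $t,c_2,\ldots,c_d$ are chosen, there are $p-1$ choices for $c_1$ and then one for $c_0$.
Each $\cc$ occurs in at most $d$ pairs.
Thus the proportion of $\cc\in\FF_p^{d+1}$ with a simple root is at least $(p-1)/(dp)\ge1/(2d)$.

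We may assume that $H$ is large.
Let $M$ be the product of the primes $p\equiv11\pmod{12}$ up to $\frac12\log H$, and let $s$ be their number.
Then $M\le4^{(\log H)/2}\le H$, and $s\gg\log H/\log\log H$ by the prime number theorem for this progression.
Each class in $(\ZZ/M\ZZ)^{d+1}$ contains at most $(3H/M)^{d+1}$ elements of $S(H)$.
By the Chinese remainder theorem, the number of $\cc\in S(H)$ with no simple root modulo any $p\mid M$ is therefore at most
\[
(3H)^{d+1}\Bigl(1-\frac1{2d}\Bigr)^s\ll\frac{H^{d+1}}{\log H}.\qedhere
\]
\end{proof}

\subsection{Averages for almost all polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E$ consist of $S(H)\setminus\mathcal G(H)$ and of those $\cc\in\mathcal G(H)$ such that, for at least one $w\in\{W,W^\star\}$,
\[
|\kappa_w(\cc)|=1
\quad\text{or}\quad
\Bigl|\sum_{1\le n\le x}w(g_\cc(n))-\kappa_w(\cc)\,x\Bigr|>\frac x{\sqrt{\log x}}.
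\]
By \eqref{eq:generic}, Lemma~\ref{lem:strict}, and Markov's inequality applied to Proposition~\ref{prop:moment},
\[
\#\mathcal E\ll H^d+\frac{H^{d+1}}{\log H}+\frac{H^{d+1}}{\sqrt{\log x}}
\ll\frac{H^{d+1}}{\sqrt{\log x}}.
\]
Absolute convergence is part of Lemma~\ref{lem:product}, and the other assertions hold by the definition of $\mathcal E$.
\end{proof}

\begin{remark}\label{rem:constants}
In \cite[Sections~6 and~7]{Diao}, the constant for $W$ is written as
\[
\sign(c_d)\,\kappa_{2,3}(\cc)\prod_{p\ge5}\kappa_p(\cc),
\]
in terms of certain local signs $\omega_p$, and the constant for $W^\star$ is its starred analogue.
For a positive integer $a$ with odd part $a_2$, we have $(A,a)_2=\leg A{a_2}$ and $(A,a)_3=\leg A3^{v_3(a)}$.
With Lemma~\ref{lem:local}(2), this shows that those signs agree with our $w_p$ on positive integers.
The factor $\kappa_p(\cc)$ is then the integral $I_p(\cc)$, expanded according to the valuation of $g_\cc(t)$.
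The factor $\kappa_{2,3}(\cc)$ is $-I_2(\cc)I_3(\cc)$, viewed as an integral over $\ZZ_2\times\ZZ_3$ and expanded according to the valuations and unit classes of $g_\cc(t)$.
Thus the constants coincide with \eqref{eq:def-kappa}.
\end{remark}

\section{Averages for fixed forms}\label{sec:forms}

We use Greaves's estimate \cite{Gre} in the following form, recorded in \cite[Section~2.2]{Hel}.
If $f$ is an irreducible integral binary form of degree at most $6$, then
\begin{equation}\label{eq:greaves}
\#\{(m,n)\in\Sp(N):p^2\mid f(m,n)\text{ for some }p>N\}=o(N^2).
\end{equation}

Let $F$ be as in Theorem~\ref{thm:forms}, and put $R=\prod_if_i^{\epsilon(e_i)}$.
Give $U_\infty=[0,1]^2$ and $U_p=\ZZ_p^2\setminus p\ZZ_p^2$ their uniform probability measures.
On these spaces, away from the closed null set $F=0$, define the locally constant signs
\[
u_\infty=-\sign(FR),
\qquad
u_p=w_p(F)\,(D,R)_p,
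\]
and let $J_\infty$ and $J_p$ be their means.
By Lemma~\ref{lem:local}(1) and \eqref{eq:hilbert},
\begin{equation}\label{eq:form-factor}
w(F(m,n))=u_\infty\Bigl(\frac mN,\frac nN\Bigr)\prod_pu_p(m,n)
\end{equation}
for all $(m,n)\in\Sp(N)$ apart from the $O(1)$ zeros of $F$, which we discard.

Call $p$ \emph{good} if $p\nmid6c$ and $f_1\cdots f_r$ is squarefree modulo $p$.
All large primes are good.
At a point of $U_p$, a good prime $p$ divides at most one of the values $f_i$.
If it divides none, then $u_p=1$.
If $v_p(f_i)=v\ge1$, then Lemma~\ref{lem:local}(2) and \eqref{eq:hilbert} give
\begin{equation}\label{eq:up}
u_p=\leg Dp^{\epsilon(ve_i)+v\epsilon(e_i)}.
\end{equation}
The exponent is even for $v=0$ and $v=1$.
If $k\mid2e_i$, its parity depends only on $v$ modulo $2$, since $\epsilon$ has period $k$; so it is then even for all $v$.
Consequently, for good $p$,
\begin{equation}\label{eq:up-trivial}
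u_p=1\quad\text{unless $p^2\mid f_i$ for some $i$ with $k\nmid2e_i$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Fix $z$ so large that all $p>z$ are good.
Let $B\subset U_\infty$ be a rectangle, and fix a class $(a,b)$ modulo $M$ with $\gcd(a,b,M)=1$.
By M\"obius inversion, the number of points of $\Sp(N)\cap NB$ in this class is
\[
\operatorname{area}(B)\frac{N^2}{M^2}\prod_{p\nmid M}\Bigl(1-\frac1{p^2}\Bigr)+O(N\log N).
\]
The main term does not depend on the class, so $\Sp(N)$ equidistributes in $U_\infty\times\prod_{p\le z}U_p$.
Hence the average of $u_\infty\prod_{p\le z}u_p$ over $\Sp(N)$ tends to $J_\infty\prod_{p\le z}J_p$.

For good $p$, there are $O(N^2/p^2+N)$ pairs in $\Sp(N)$ with $p^2\mid f_i(m,n)$.
Indeed, one coordinate is prime to $p$, and once it is fixed, Hensel's lemma leaves at most $\deg f_i$ classes modulo $p^2$ for the other.
Sum this bound over $z<p\le N$, and use \eqref{eq:greaves} for $p>N$.
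By \eqref{eq:up-trivial}, at most $O(N^2/z)+o(N^2)$ pairs have $u_p\ne1$ for some $p>z$.
Thus \eqref{eq:form-factor} yields
\[
\limsup_{N\to\infty}\,
\Bigl|\frac1{\#\Sp(N)}\sum_{(m,n)\in\Sp(N)}w(F(m,n))-J_\infty\prod_{p\le z}J_p\Bigr|\ll\frac1z.
\]
Letting $z\to\infty$, we see that the averages and the partial products converge to a common limit
\[
C_F=J_\infty\prod_pJ_p\in[-1,1].
\]
The two signs therefore have densities $(1\pm C_F)/2$.

Suppose finally that $k\nmid2e_i$ and $\sqrt D\notin K=K_{f_i}$.
By Chebotarev's theorem, the primes of $K$ that are inert in $K(\sqrt D)$ have Dirichlet density $1/2$, while the primes of degree $1$ have density $1$.
Choose a prime $\mathfrak p$ with both properties, lying over a good prime $p$.
Then $\leg Dp=-1$, and the zero of $f_i$ in $\PP^1(K)$ reduces modulo $\mathfrak p$ to a simple zero in $\PP^1(\FF_p)$.
By Hensel's lemma, $f_i$ takes the values $p$ and $p^2$ on $U_p$.
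At such points \eqref{eq:up} gives $u_p=1$ and $u_p=-1$ respectively, since $\epsilon(2e_i)=1$.
As $u_p$ is locally constant, $|C_F|\le|J_p|<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrSh}
T.~D. Browning and I.~E. Shparlinski,
\emph{Square-free values of random polynomials},
J. Number Theory \textbf{261} (2024), 220--240; arXiv:2305.15493.

\bibitem{BST}
T.~D. Browning, E.~Sofos, and J.~Ter\"av\"ainen,
\emph{Bateman--Horn, polynomial Chowla and the Hasse principle with probability $1$},
arXiv:2212.10373.

\bibitem{Diao}
Y.~Diao,
\emph{Average root numbers in two isotrivial families of elliptic curves},
arXiv:2608.10702 (2026).

\bibitem{Fil}
M.~Filaseta,
\emph{Squarefree values of polynomials},
Acta Arith. \textbf{60} (1992), 213--231.

\bibitem{Gre}
G.~Greaves,
\emph{Power-free values of binary forms},
Quart. J. Math. Oxford Ser. (2) \textbf{43} (1992), 45--65.

\bibitem{Hel}
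H.~A. Helfgott,
\emph{On the behaviour of root numbers in families of elliptic curves},
arXiv:math/0408141.

\bibitem{HelSq}
H.~A. Helfgott,
\emph{On the square-free sieve},
Acta Arith. \textbf{115} (2004), 349--402; arXiv:math/0309109.

\bibitem{Hoo}
C.~Hooley,
\emph{Applications of sieve methods to the theory of numbers},
Cambridge Tracts in Mathematics, vol.~70, Cambridge University Press, 1976.

\bibitem{Roh}
D.~E. Rohrlich,
\emph{Variation of the root number in families of elliptic curves},
Compositio Math. \textbf{87} (1993), 119--151.

\bibitem{Ser}
J.-P. Serre,
\emph{A course in arithmetic},
Graduate Texts in Mathematics, vol.~7, Springer, 1973.

\bibitem{Shp}
I.~E. Shparlinski,
\emph{On the average number of square-free values of polynomials},
Canad. Math. Bull. \textbf{56} (2013), 844--849.

\bibitem{Sim}
O.~Simhi,
\emph{Squarefree values of random polynomials are Gaussian mixtures},
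arXiv:2610.29911 (2026).

\bibitem{Sof}
E.~Sofos,
\emph{Counting square-free values of random polynomials},
arXiv:2601.19319 (2026).

\bibitem{VA}
A.~V\'arilly-Alvarado,
\emph{Density of rational points on isotrivial rational elliptic surfaces},
Algebra Number Theory \textbf{5} (2011), 659--690.

\end{thebibliography}

\end{document}
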